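\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathrm{E}}

\begin{document}

\title{\large\textbf{Edge lengths in stationary random graphs on
$\mathbb{Z}$ with i.i.d.\ degrees: short proofs and a correction}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Give the vertices of $\mathbb{Z}$ independent numbers of
stubs with distribution $F$, direct each stub by a fair coin, and join
stubs that face each other, closest pairs first. The main theorem of
Deijfen and Meester (2006) states that the shortest edge of a vertex has
infinite mean whenever $F$ has finite mean $\mu$. We show that this is
false in the stated generality. It is true when $F$ has finite second
moment, and we prove this in a few lines from Wald's identities. The
same identities locate the transition: the mean is infinite if
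$\limsup k^2F([k,\infty))<4\mu$ and finite if
$\liminf k^2F([k,\infty))>4\mu$. The other two theorems of Deijfen and
Meester, on the existence of the graph and on arbitrary stationary
pairing rules, are given short proofs at full strength. For the latter,
the assumptions of finite mean and bounded support are removed.
\end{abstract}

\section{Introduction}

A standard way to build a random graph with given degrees is to equip
each vertex with stubs and then pair the stubs. When the vertices are
located in space, one would like the pairing to be translation invariant
and the edges to be short. Deijfen and Meester (2006), henceforth DM,
introduced this problem on $\mathbb{Z}$, with i.i.d.\ degrees drawn from
a distribution $F$. Deijfen and Jonasson (2006) went on to show that a
stationary simple graph with finite expected total edge length per
vertex exists exactly when $F$ has finite second moment.

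In this paper we return to the setting of DM, where each stub receives a
random direction before the pairing begins. Theorem numbers attributed
to DM refer to the arXiv version. We always exclude the case
$F=\delta_0$, in which there are no edges.

\subsection{The shortest edge in stepwise pairing}

DM mainly study Stepwise Pairing with Random Directions (SPRD), which we
recall in Section 2. Their Theorem 4.1 states that, if $F$ has finite
mean $\mu$, then the shortest edge going right from a vertex has
infinite expected length, as does the shortest edge going left. Their
argument treats a walk with dependent increments by means of a renewal
process, laws of large numbers, a block estimate and a coupling.

We do not prove this statement for every $F$ with finite mean, because
it is false: a counterexample is $F([k,\infty))=k^{-3/2}$. In Section 4
we first prove it under a finite second moment, using one pathwise
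inequality and Wald's identities. No moment of lower order suffices. We
then show that the statement holds for tails asymptotically below
$4\mu/k^2$ and fails for tails asymptotically above. We do not decide
the case where $4\mu$ lies between the lower and upper limits of
$k^2F([k,\infty))$, endpoints included. We also identify the step at
which the argument of DM fails.

\subsection{General pairing rules}

Theorem 5.1 of DM states that, under any stationary pairing of the
directed stubs, the total edge length at a vertex has infinite mean if
$\mu<\infty$, and so does the longest edge if $F$ has bounded support.
DM deduce this from their Theorem 4.1, but the result is true
nonetheless. In Section 5 we obtain both conclusions, for every $F$,
from a counting argument and the first Borel--Cantelli lemma.

\section{The SPRD-algorithm and its passage times}

Let $\{D_i\}_{i\in\mathbb{Z}}$ be i.i.d.\ with distribution $F$. Each of
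the $D_i$ stubs at vertex $i$ independently becomes a left-arrow or a
right-arrow, with probability $1/2$ each. Let $L_i$ and $R_i$ be the
numbers of arrows of the two kinds, and let $(D,L,R)$ be a generic copy
of $(D_i,L_i,R_i)$. The arrows of each kind at a vertex are numbered and
are used in increasing order. In step $n=1,2,\ldots$ of the algorithm we
join, for every $i$, as many unused right-arrows at $i$ as possible to
unused left-arrows at $i+n$. The edges so created have length $n$.

Let $N_j^{(r)}\in\{1,2,\ldots,\infty\}$ be the step in which the $j$th
right-arrow $r_{0,j}$ at the origin is used, and define $N_j^{(l)}$ in
the same way for left-arrows. An arrow that does not exist is given
length $0$. (Conditioning on its existence instead changes the means
below only by constant factors.) Put $S_0=0$ and
$$
S_n=\sum_{i=1}^n(L_i-R_i),\qquad
\tau_j=\inf\{n\geq 1:\ S_{n-1}+L_n\geq j\},\quad j\geq 1.
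$$
The following description is noted by DM for $j=1$.

\begin{lemma}\label{lemma:passage}
If $R_0\geq j$, then $N_j^{(r)}=\tau_j$.
\end{lemma}

\noindent\textbf{Proof:} The quantity $S_{n-1}+L_n$ is the number of
left-arrows in $[1,n]$ minus the number of right-arrows in $[1,n-1]$.

Suppose that $r_{0,j}$ is unused after step $n$. Then each left-arrow at
a vertex $b\in[1,n]$ was used by step $b$. Its partner is therefore a
right-arrow in $[1,n-1]$ or one of $r_{0,1},\ldots,r_{0,j-1}$. Hence
$S_{n-1}+L_n<j$.

Suppose instead that $r_{0,j}$ is used in step $n$. Then vertex $n$ had
an unused left-arrow after step $n-1$, so each right-arrow at a vertex
$a\in[1,n-1]$ was used by step $n-a$. These arrows, as well as
$r_{0,1},\ldots,r_{0,j}$, thus have their partners in $[1,n]$. Hence
$S_{n-1}+L_n\geq j$.\hfill$\Box$\medskip

We need two classical facts about random walks; see Durrett (2010,
Section 4.1). First, a walk with i.i.d.\ symmetric increments that are
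not almost surely zero is unbounded above. Thus, for every $F$,
\begin{equation}\label{eq:osc}
\sup_n S_n=\infty\quad\textrm{a.s.}
\end{equation}
Second, we need Wald's identities. Let $\{Z_i\}_{i\geq1}$ be i.i.d.\
random vectors, let $\sigma$ be a stopping time for them with
$\E[\sigma]<\infty$, and let $Y_i=f(Z_i)$ be integrable. Then
$\E[\sum_{i\leq\sigma}Y_i]=\E[\sigma]\E[Y_1]$. If moreover $\E[Y_1]=0$
and $\E[Y_1^2]<\infty$, then
$\E[(\sum_{i\leq\sigma}Y_i)^2]=\E[\sigma]\E[Y_1^2]$.

Given $D$, the variable $L-R$ is a sum of $D$ independent fair signs. So
if $\mu=\E[D]<\infty$, it has mean $0$ and variance $\mu$, and
\begin{equation}\label{eq:wald}
\E\big[(j-S_\sigma)^2\big]=j^2+\mu\E[\sigma]
\end{equation}
for every stopping time $\sigma$ of $\{(L_i,R_i)\}_{i\geq 1}$ with
finite mean.

Theorem 2.1 of DM is now immediate.

\begin{theorem}\label{th:exist}
For every $F$, almost surely all arrows are eventually used.
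\end{theorem}

\noindent\textbf{Proof:} Since $S_{n-1}+L_n\geq S_n$, all $\tau_j$ are
almost surely finite by (\ref{eq:osc}). Now apply Lemma
\ref{lemma:passage} and the invariance of the model under translation
and reflection.\hfill$\Box$

\section{Connections to boundary crossing and matching}

Our use of (\ref{eq:wald}) is borrowed from the study of square root
boundaries. There, one decides whether a crossing time has finite mean
by comparing Wald's second identity with what the stopping rule says
about the final position of the walk; see Blackwell and Freedman (1964)
and Chow et al.\ (1965). Controlling the last increment by truncation is
also a standard device in that subject; see Gundy and Siegmund (1967).
What makes the method work here is that the final distance of the walk
from level $j$ is at most the degree of the last vertex.

The sequence $S_{n-1}+L_n$ is a perturbed random walk. Alsmeyer and
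Iksanov (2023) found a transition of the same type as ours, between
recurrence and transience of critical random difference equations. For
walks with finite variance, it occurs when the perturbation has an
inverse square tail. Their proof uses ladder epochs and conditional tail
bounds, and we do not rely on it.

The idea in Section 5, that a surplus of one type of point in an
interval forces edges to leave it, is well known in the theory of
invariant matchings. For two-colour Poisson matchings on the line,
Holroyd et al.\ (2009) combine it with the central limit theorem to show
that the edge length has infinite moment of order $1/2$. Holroyd (2011)
combines it with ergodic decomposition, the ergodic theorem and null
recurrence to show that infinitely many edges cross the origin. Our
proof adapts this last argument. Because arrows have directions, the
infinitely many crossings follow directly from (\ref{eq:osc}), and
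neither ergodic theory nor the central limit theorem is needed.

\section{The mean length of the shortest edge}

In this section $\mu<\infty$. Let $N_{\min}$ be the length of the
shortest edge at the origin, with $N_{\min}=0$ if $D_0=0$. By Lemma
\ref{lemma:passage},
$$
N_1^{(r)}=\tau_1\mathbf{1}\{R_0\geq 1\}\quad\textrm{and}\quad
\tau_1\mathbf{1}\{L_0=0<R_0\}\leq N_{\min}\leq N_1^{(r)}+N_1^{(l)}.
$$
Here $\tau_1$ is independent of $(L_0,R_0)$, and $N_1^{(l)}$ has the
same law as $N_1^{(r)}$. Hence each of $N_1^{(r)}$, $N_1^{(l)}$ and
$N_{\min}$ has infinite mean if and only if $\tau_1$ does.

\begin{theorem}\label{th:second}
If $F$ has finite second moment, then $N_1^{(r)}$, $N_1^{(l)}$ and
$N_{\min}$ have infinite mean.
\end{theorem}

We first observe that the level $j$ may be chosen freely.

\begin{lemma}\label{lemma:level}
If $\E[\tau_j]=\infty$ for some $j$, then $\E[\tau_1]=\infty$.
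\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lemma:level}:} With positive
probability, $L_i=0<R_i$ for all $i=1,\ldots,j$. On this event
$\tau_1>j$ and $S_j\leq -j$. Therefore $\tau_1\geq j+\tau_j'$, where
$\tau_j'$ is the copy of $\tau_j$ built from the vertices
$j+1,j+2,\ldots$. This copy is independent of the
event.\hfill$\Box$\medskip

\noindent\textbf{Proof of Theorem \ref{th:second}:} Choose $j$ with
$\E[D^2;D>j]<\mu$. Write $\tau=\tau_j$ and suppose that
$\E[\tau]<\infty$. For $1\leq n<\tau$ we have $S_n\leq S_{n-1}+L_n<j$,
and also $S_0<j$. Hence $0<j-S_{\tau-1}\leq L_\tau$, and adding
$R_\tau-L_\tau$ gives
$$
|j-S_\tau|\leq D_\tau.
$$
By (\ref{eq:wald}) and Wald's first identity,
\begin{align*}
j^2+\mu\E[\tau]\ \leq\ \E[D_\tau^2]
&\leq j^2+\E\Big[\sum_{i=1}^{\tau}D_i^2\mathbf{1}\{D_i>j\}\Big]\\
&=j^2+\E[\tau]\,\E[D^2;D>j].
\end{align*}
This contradicts the choice of $j$. So $\E[\tau_j]=\infty$, and Lemma
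\ref{lemma:level} completes the proof.\hfill$\Box$\medskip

For heavier tails there is a competing effect. The walk needs time of
order $w^2$ to clear $w$ waiting right-arrows, but a single vertex with
at least $w$ left-arrows clears them at once, and such a vertex may well
appear sooner. The next theorem says when this makes the mean finite.

\begin{theorem}\label{th:threshold}
Let $F$ have finite mean $\mu$.
\begin{itemize}
\item[{\rm(a)}] If $\limsup_{k\to\infty}k^2P(D\geq k)<4\mu$, then
$N_1^{(r)}$, $N_1^{(l)}$ and $N_{\min}$ have infinite mean.
\item[{\rm(b)}] If $\liminf_{k\to\infty}k^2P(D\geq k)>4\mu$, then all
three have finite mean.
\end{itemize}
\end{theorem}

The proof computes the left side of (\ref{eq:wald}) exactly instead of
bounding it. For integers $w\geq 1$, define
$$
q(w)=P(L\geq w),\qquad g(w)=\E\big[(w-L+R)^2;\,L\geq w\big].
$$
Note that $g(w)\leq w^2+\mu<\infty$.

\begin{lemma}\label{lemma:tail}
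In case {\rm(a)} we have $\limsup_{w}g(w)<\mu$, and in case {\rm(b)} we
have $\liminf_{w}g(w)>\mu$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lemma:tail}:} By the triangle
inequality in $L^2$ and dominated convergence,
$$
\Big|\sqrt{g(w)}-w\sqrt{q(w)}\Big|\leq
\E\big[(L-R)^2;\,L\geq w\big]^{1/2}\to 0.
$$
So $g(w)$ and $w^2q(w)$ have the same upper and lower limits. Let $B_m$
be binomial with parameters $m$ and $1/2$. For $\theta>0$, conditioning
on $D$ gives
$$
P(D\geq\theta w)\,P(B_{\lceil\theta w\rceil}\geq w)\ \leq\ q(w)\ \leq\
P(D\geq\theta w)+P(B_{\lfloor\theta w\rfloor}\geq w).
$$
If $\theta<2$, the last term decays exponentially in $w$ by Chernoff's
bound, so $\limsup w^2q(w)\leq\theta^{-2}\limsup k^2P(D\geq k)$. If
$\theta>2$, the binomial probability on the left tends to $1$, so
$\liminf w^2q(w)\geq\theta^{-2}\liminf k^2P(D\geq k)$. Now let
$\theta\to2$.\hfill$\Box$\medskip

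\noindent\textbf{Proof of Theorem \ref{th:threshold}:} Fix $j$, and
write $\tau=\tau_j$ and $W_n=j-S_n$. On $\{\tau>n\}$ we have $W_n\geq1$,
and $\tau=n+1$ exactly when $L_{n+1}\geq W_n$. Conditioning on the
vertices $1,\ldots,n$ therefore gives
$$
P(\tau=n+1)=\E[q(W_n);\tau>n],\qquad
\E[W_\tau^2;\tau=n+1]=\E[g(W_n);\tau>n].
$$
Summing over $n<m$, we get, for every real constant $C$,
\begin{equation}\label{eq:comp}
\E\big[W_\tau^2+C;\ \tau\leq m\big]
=\E\Big[\sum_{0\leq n<\tau\wedge m}(g+Cq)(W_n)\Big].
\end{equation}

(a) By Lemma \ref{lemma:tail}, only finitely many $w$ have $g(w)>\mu$,
and each of these has $q(w)>0$. So we can choose $C\leq0$, not depending
on $j$, such that $g+Cq\leq\mu$ everywhere. If $\E[\tau]<\infty$, then
letting $m\to\infty$ in (\ref{eq:comp}) and using (\ref{eq:wald}) gives
$$
j^2+\mu\E[\tau]+C\leq\mu\E[\tau].
$$
This is impossible when $j^2>-C$. For such $j$ we thus have
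$\E[\tau_j]=\infty$, and Lemma \ref{lemma:level} applies.

(b) By Lemma \ref{lemma:tail}, there is an $\varepsilon>0$ such that
$g(w)\geq\mu+\varepsilon$ for all large $w$. In particular the
non-increasing function $q$ never vanishes. So we can choose $C\geq0$,
not depending on $j$, such that $g+Cq\geq\mu+\varepsilon$ everywhere. By
(\ref{eq:comp}), and by (\ref{eq:wald}) for the bounded stopping time
$\tau\wedge m$,
$$
(\mu+\varepsilon)\E[\tau\wedge m]\leq\E[W_{\tau\wedge m}^2]+C
=j^2+C+\mu\E[\tau\wedge m].
$$
Subtracting the last term and letting $m\to\infty$ yields
\begin{equation}\label{eq:finite}
\E[\tau_j]\leq(j^2+C)/\varepsilon.
\end{equation}
The case $j=1$ proves (b).\hfill$\Box$\medskip

\noindent\textbf{Example 4.1} Let $P(D\geq k)=k^{-\alpha}$ for $k\geq1$,
where $1<\alpha<2$. Then $\mu<\infty$ and $k^2P(D\geq k)\to\infty$. By
part (b), both $\E[N_1^{(r)}]$ and $\E[N_1^{(l)}]$ are finite, contrary
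to Theorem 4.1 of DM. Since $D$ has all moments of order below $\alpha$,
the second moment in our Theorem \ref{th:second} cannot be replaced by a
moment of lower order.\hfill$\Box$\medskip

The argument of DM fails in the passage from their Lemma 4.1 to their
Theorem 4.1. They condition a vertex $k+1$ to have no left-arrows, and
assert that this stochastically increases a subsequent passage time. In
our notation, that time is $\tau'_{\lceil2\mu\rceil+R_{k+1}}$, where the
prime refers to the vertices beyond $k+1$. But the conditioning also
changes the degree of the vertex:
$$
P(R=d\mid L=0)=2^{-d}P(D=d)/P(L=0).
$$
The conditional law of $R_{k+1}$ thus has an exponentially decaying
tail, however heavy the tail of $F$. In Example 4.1 the conditioned
passage time has finite mean, by (\ref{eq:finite}).

\section{Long edges are unavoidable}

We now allow any \emph{pairing rule} $\mathcal{A}$, that is, any
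possibly randomized rule that almost surely matches all arrows in pairs,
each pair consisting of a right-arrow and a left-arrow facing each
other. Let $M_i$ be the length of the longest edge at vertex $i$, with
$M_i=0$ if $D_i=0$, and let $T_{\mathcal{A}}$ be the total length of the
edges at the origin. The rule is \emph{stationary} if the law of the
resulting graph is translation invariant. The proof below uses only that
the $M_i$ are identically distributed.

\begin{theorem}\label{th:rules}
For every $F$ and every stationary pairing rule $\mathcal{A}$, we have
$\E[M_0]=\infty$, and hence also $\E[T_{\mathcal{A}}]=\infty$.
\end{theorem}

\noindent\textbf{Proof:} The left-arrows in $[1,n]$ have their partners
in $(-\infty,n]$, and they outnumber the right-arrows in $[1,n]$ by
$S_n$. So at least $S_n$ of them have partners in $(-\infty,0]$. By
(\ref{eq:osc}), almost surely infinitely many edges join $[1,\infty)$ to
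$(-\infty,0]$. All degrees are finite, so $M_i\geq i$ for infinitely
many $i\geq1$. The first Borel--Cantelli lemma now gives
$$
\E[M_0]=\sum_{i\geq1}P(M_i\geq i)=\infty.
$$
Finally, $T_{\mathcal{A}}\geq M_0$.\hfill$\Box$\medskip

When $\mu<\infty$, the conclusion persists even if a right-arrow may be
paired with a left-arrow located behind it. Indeed, let $K_n$ be the
number of edges passing over $n+\frac12$. If $\E[M_0]<\infty$, then
$K_0$ is almost surely finite by the same use of Borel--Cantelli. The
$K_n$ are identically distributed and $|S_n|\leq K_0+K_n$, so the
sequence $\{S_n\}$ is tight. This contradicts the central limit theorem.

\section*{References}

\noindent Alsmeyer, G. and Iksanov, A. (2023), Recurrence and transience
of random difference equations in the critical case, \emph{Ann. Inst. H.
Poincar\'e Probab. Statist.} \textbf{59}, 606--620.\medskip

\noindent Blackwell, D. and Freedman, D. (1964), A remark on the coin
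tossing game, \emph{Ann. Math. Statist.} \textbf{35},
1345--1347.\medskip

\noindent Chow, Y.S., Robbins, H. and Teicher, H. (1965), Moments of
randomly stopped sums, \emph{Ann. Math. Statist.} \textbf{36},
789--799.\medskip

\noindent Deijfen, M. and Jonasson, J. (2006), Stationary random graphs
on $\mathbb{Z}$ with prescribed iid degrees and finite mean connections,
\emph{Electron. Commun. Probab.} \textbf{11}, 336--346.\medskip

\noindent Deijfen, M. and Meester, R. (2006), Generating stationary
random graphs on $\mathbb{Z}$ with prescribed independent, identically
distributed degrees, \emph{Adv. Appl. Probab.} \textbf{38}, 287--298;
arXiv:1509.06989.\medskip

\noindent Durrett, R. (2010), \emph{Probability: Theory and Examples},
4th edition, Cambridge University Press.\medskip

\noindent Gundy, R.F. and Siegmund, D. (1967), On a stopping rule and
the central limit theorem, \emph{Ann. Math. Statist.} \textbf{38},
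1915--1917.\medskip

\noindent Holroyd, A.E. (2011), Geometric properties of Poisson
matchings, \emph{Probab. Theory Related Fields} \textbf{150}, 511--527;
arXiv:0909.0575.\medskip

\noindent Holroyd, A.E., Pemantle, R., Peres, Y. and Schramm, O. (2009),
Poisson matching, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}
\textbf{45}, 266--287; arXiv:0712.1867.

\end{document}
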